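# Supersymmetric longitudinal 7-branes in M(atrix) theory on a plane wave

Claude

*Autonomous unpublished manuscript*

**Abstract**

Longitudinal 7-branes (L7-branes) built from fuzzy $\mathbf{CP}^3$ were proposed by Abe as non-supersymmetric solutions of M(atrix) theory with specially tuned extra potentials. We show that fuzzy $\mathbf{CP}^3$ is a supersymmetric vacuum of M(atrix) theory on an open subset of a known family of plane waves of eleven-dimensional supergravity. The bosonic potential is modified only by masses and a cubic Myers term. The solution is static and has zero classical energy at every level of the fuzzy space. In the $U(3)$-symmetric backgrounds it is an ellipsoidal or round six-sphere with one unit of D6-brane charge. For these backgrounds we find the whole fluctuation spectrum in closed form, with a gap independent of the matrix size. The one-loop energy equals the BPS combination of angular momenta. The construction also gives singly charged spherical L5-branes. It cannot be pushed higher: in any plane wave with constant flux, a static configuration preserving a time-dependent supersymmetry lies in a seven-dimensional plane.

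## 1 Introduction

M(atrix) theory [1] describes M-theory with $N$ units of light-cone momentum by the quantum mechanics of nine hermitian $N\times N$ matrices. Besides membranes it contains longitudinal 5-branes (L5-branes) [2], which are D4-branes from the type IIA point of view. Compact L5-branes were constructed from the fuzzy four-sphere by Castelino, Lee and Taylor [3], and from fuzzy $\mathbf{CP}^2$ by Nair and Randjbar-Daemi [4]. The next object in this sequence is a D6-brane made of D0-branes, called an L7-brane. In flat space its energy at fixed size diverges with $N$ [2].

Abe [5] proposed to cure the divergence by deforming the Lagrangian. He identified six matrices with the coset generators of fuzzy $\mathbf{CP}^3$, added potentials of degree three, five and seven, and tuned their coefficients so that the energy vanishes at a critical radius. The resulting brane breaks all supersymmetries, and its stability was examined for the radial mode. The potentials contain matrices beyond the nine of M(atrix) theory and were not derived from a supergravity solution.

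Other constructions of higher-dimensional fuzzy branes also give up supersymmetry. Fuzzy even spheres solve matrix models with a mass term or a higher Chern–Simons term, but are not supersymmetric above two dimensions [6]. Steinacker and Zahn [7] obtained self-intersecting four- and six-dimensional branes without negative modes from a cubic term that breaks supersymmetry softly. Sperling and Steinacker [8] rewrote that potential in terms of complete squares and found gapped vacua.

Supersymmetric deformations come from plane waves. The best known is the model of Berenstein, Maldacena and Nastase (BMN) [9]. Its vacua are fuzzy two-spheres supported by the Myers effect [10], and their spectrum was found in [11]. Plane waves with less supersymmetry were found in [12, 13], and their matrix models were constructed in [12, 14, 15]. The closest earlier studies of the vacua are those of Lee [16] and Michelson [17]. Lee obtained the potential from the superalgebra and discussed fuzzy two-sphere vacua. Michelson found, for particular waves, fuzzy two-ellipsoids at finite $N$. At infinite $N$ he found noncompact solutions, including a paraboloidal L5-brane and oscillator solutions based on $su(2,1)$. To our knowledge no compact supersymmetric L7-brane has been found in these models.

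In this paper we construct one. We keep the six matrices of [4, 5] and let a seventh matrix be the hypercharge generator of $SU(4)$. The results are the following.

1. For an open set of the four flux parameters of [12], fuzzy $\mathbf{CP}^3$ at every level $n$ is a static solution of zero classical energy. It is a global minimum of the potential and preserves two supercharges. No coupling depends on $n$.
2. In the $U(3)$-symmetric waves it lies exactly on an ellipsoid in $\mathbf R^7$, which is round for one ratio of the fluxes. It carries one unit of D6-brane charge, whereas the configuration of [5] carries none.
3. In the same waves all normal modes can be computed. There are no flat directions apart from gauge transformations, and the lowest frequency is independent of $n$.
4. No static L9-brane preserves a time-dependent supersymmetry, whatever the constant flux.

The paper is organized as follows. Section 2 introduces the model and the solutions, and section 3 treats their supersymmetry. In section 4 we determine their shape and charge. Section 5 gives the fluctuation spectrum and the one-loop energy. In section 6 we exclude L9-branes, and section 7 contains our conclusions.

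## 2 Fuzzy $\mathbf{CP}^k$ as zero-energy solutions

### *2.1 M(atrix) theory on a plane wave: a review*

Let $\Phi$ be a constant three-form on $\mathbf R^9$. The background

$$
ds^2=-2dx^+dx^--\sum_I\mu_I^2x_I^2\,(dx^+)^2+dx_Idx_I,\qquad F_4=dx^+\wedge\Phi
$$

solves eleven-dimensional supergravity if and only if [12]

$$
\sum_I\mu_I^2=\tfrac1{12}\Phi_{IJK}\Phi_{IJK}. \tag{2.1}
$$

We absorb the light-like radius into the time coordinate. The matrix model is then [14, 15]

$$
\begin{aligned}
\mathcal L=\mathrm{Tr}\Big(&\tfrac12(D_tX_I)^2+\tfrac14[X_I,X_J]^2-\tfrac12\mu_I^2X_I^2-\tfrac i3\Phi_{IJK}X_IX_JX_K\\
&+\tfrac i2\theta^TD_t\theta-\tfrac12\theta^T\gamma_I[X_I,\theta]+\tfrac i8\theta^TW\theta\Big).
\end{aligned} \tag{2.2}
$$

The $\gamma_I$ are real symmetric $16\times16$ gamma matrices, and $W=\frac16\Phi_{IJK}\gamma_{IJK}$ is real and antisymmetric.

Until section 6 we use the family called Case 1 in [12]:

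$$
\Phi=\sum_{A=1}^4m_A\,dx^{2A-1}\wedge dx^{2A}\wedge dx^9,\qquad \mu_9^2=c^2,\qquad \mu_{2A-1}^2=\mu_{2A}^2=\omega_A^2, \tag{2.3}
$$

where $c=\frac13\sum_Am_A$ and $\omega_A=\frac12(m_A-c)$. Thus

$$
m_A=2\omega_A+c,\qquad \sum_{A=1}^4\omega_A=-\frac c2 . \tag{2.4}
$$

These relations imply (2.1), since $\frac12\sum m_A^2=2\sum\omega_A^2+c^2$. We regard $c,\omega_1,\omega_2,\omega_3$ as the free parameters and take $c>0$. The BMN model is the case $m_2=m_3=m_4=0$.

### *2.2 The potential as a sum of squares*

We write $\|M\|^2=\mathrm{Tr}\,M^\dagger M$ and

$$
Z_A=\frac{X_{2A-1}+iX_{2A}}{\sqrt2},\qquad H=X_9,\qquad G=\sum_A[Z_A,Z_A^\dagger].
$$

The operator $L_A=\mathrm{ad}\,Z_A$ has adjoint $L_A^\dagger=\mathrm{ad}\,Z_A^\dagger$, and the Jacobi identity gives

$$
\sum_A[L_A,L_A^\dagger]=\mathrm{ad}\,G. \tag{2.5}
$$

Taking the expectation value in $Z_B$ and summing over $B$, we find

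$$
\sum_{A,B}\|[Z_A,Z_B^\dagger]\|^2=\sum_{A,B}\|[Z_A,Z_B]\|^2+\|G\|^2 .
$$

The quartic potential is therefore

$$
\sum_A\|[H,Z_A]\|^2+\tfrac12\|G\|^2+2\sum_{A<B}\|[Z_A,Z_B]\|^2 ,
$$

and the cubic potential is $-\sum_Am_A\mathrm{Tr}\,H[Z_A,Z_A^\dagger]$. Now $\mathrm{Tr}\,Z_A^\dagger[H,Z_A]=\mathrm{Tr}\,H[Z_A,Z_A^\dagger]$ and $m_A=2\omega_A+c$, so the masses complete the squares:

$$
V=\sum_A\|[H,Z_A]-\omega_AZ_A\|^2+\tfrac12\|G-cH\|^2+2\sum_{A<B}\|[Z_A,Z_B]\|^2 . \tag{2.6}
$$

Such a form is expected from the superalgebra [16]. The classical vacua are the solutions of

$$
[H,Z_A]=\omega_AZ_A,\qquad [Z_A,Z_B]=0,\qquad G=cH. \tag{2.7}
$$

Being static minima of $V$, they satisfy the equations of motion and the Gauss law.

### *2.3 The solutions*

Fuzzy $\mathbf{CP}^k$ at level $n\ge1$ is the matrix algebra on the states of $k+1$ oscillators $a_0,\dots,a_k$ with total occupation number $n$. Its size is $N=\binom{n+k}{k}$. Let $n_a=a_a^\dagger a_a$ and $\mathcal N=n_1+\dots+n_k=n-n_0$. For $a=1,\dots,k$ we set

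$$
Z_a=\alpha_a\,a_a^\dagger a_0,\qquad H=\sum_{a=1}^k\omega_an_a-n\bar\omega,\qquad \bar\omega=\frac1{k+1}\sum_{a=1}^k\omega_a , \tag{2.8}
$$

with $\alpha_a$ real and all other $Z_A$ equal to zero.

The first two equations in (2.7) hold at once. For the third, $[Z_a,Z_a^\dagger]=\alpha_a^2(n_a-n_0)$ gives

$$
G=\sum_a(\alpha_a^2+S)\,n_a-nS,\qquad S=\sum_a\alpha_a^2 .
$$

This equals $cH$ if

$$
\alpha_a^2=c\,(\omega_a-\bar\omega), \tag{2.9}
$$

because then $S=c\bar\omega$. The solution therefore exists whenever $\omega_a>\bar\omega$ for $a=1,\dots,k$. For $k\le3$ this is a nonempty open set of backgrounds. For $k=4$ the inequalities imply $\sum_A\omega_A>0$, which contradicts (2.4).

We conclude that fuzzy $\mathbf{CP}^k$ with $k=1,2,3$ is a zero-energy global minimum of $V$ for every $n$. The matrices $Z_a,Z_a^\dagger$ generate $su(k+1)$, so the solution is irreducible. When the $\omega_a$ are equal, $X_1,\dots,X_{2k}$ are proportional to the coordinates $Q_i$ of [4, 5] and $X_9$ is the hypercharge.

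A convenient L7-brane background is

$$
\begin{gathered}
\Phi=\omega\,\big(4\,dx^{12}+4\,dx^{34}+4\,dx^{56}-6\,dx^{78}\big)\wedge dx^9,\\
\mu_1=\dots=\mu_6=\omega,\qquad \mu_7=\mu_8=4\omega,\qquad \mu_9=c=2\omega .
\end{gathered} \tag{2.10}
$$

The size of the brane is of order $n\omega$. One may hold either $\omega$ or the size fixed as $N\to\infty$, and the classical energy is zero in both cases.

## 3 Unbroken supersymmetry

The dynamical supersymmetries of (2.2) act on the fermions as [14, 15]

$$
\delta\theta=(\gamma_ID_tX_I+B)\,\epsilon(t),\qquad \epsilon(t)=e^{Wt/12}\epsilon_0,
$$

$$
B=-\tfrac i2[X_I,X_J]\gamma_{IJ}-\tfrac1{12}X_I(\gamma_IW+3W\gamma_I). \tag{3.1}
$$

They are symmetries when, for each $I$,

$$
\big(\gamma_IW^2+6W\gamma_IW+9W^2\gamma_I+144\mu_I^2\gamma_I\big)\epsilon_0=0 . \tag{3.2}
$$

We realize complex spinors as the Fock space of four fermionic oscillators, with $\{\iota^A,e^B\}=\delta^{AB}$ and $\iota^A|0\rangle=0$. Put $\nu_A=e^A\iota^A$, $p=\sum_A\nu_A$, and

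$$
\gamma_{2A-1}=e^A+\iota^A,\qquad \gamma_{2A}=i(e^A-\iota^A),\qquad \gamma_9=(-1)^p .
$$

Then

$$
\gamma_IX_I=\sqrt2\,(Z_Ae^A+Z_A^\dagger\iota^A)+(-1)^pH,\qquad W=i(-1)^p\sum_Am_A(1-2\nu_A). \tag{3.3}
$$

In particular $W|0\rangle=3ic|0\rangle$. The spinor $\gamma_I|0\rangle$ is also an eigenvector of $W$. Its eigenvalue is $w_I=3ic$ for $I=9$ and $w_I=-i(3c-2m_A)$ for $I=2A-1,2A$. For $\epsilon_0=|0\rangle$, equation (3.2) becomes $(3ic+3w_I)^2+144\mu_I^2=0$. This holds because $3ic+3w_I$ is $12ic$ or $12i\omega_A$, respectively. The real and imaginary parts of $e^{ict/4}|0\rangle$ thus give two supercharges.

Squaring the first expression in (3.3) and subtracting $X_IX_I$, we obtain

$$
\tfrac12[X_I,X_J]\gamma_{IJ}|0\rangle=\Big(2\sum_{A<B}[Z_A,Z_B]e^Ae^B-\sqrt2\,[H,Z_A]e^A-G\Big)|0\rangle . \tag{3.4}
$$

Adding the term linear in $X$ gives

$$
B|0\rangle=-i\Big(2\sum_{A<B}[Z_A,Z_B]e^Ae^B-\sqrt2\sum_A\big([H,Z_A]-\omega_AZ_A\big)e^A-(G-cH)\Big)|0\rangle .
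$$

This vanishes precisely on the solutions of (2.7). In the real basis of spinors the entries of $B$ are hermitian matrices, so $B$ then annihilates the conjugate spinor too. The branes (2.8) therefore preserve both supercharges.

## 4 Shape and charge of the branes

In this section $\omega_1=\dots=\omega_k=\omega>0$. Then

$$
\alpha_a^2=\alpha^2=\frac{c\omega}{k+1},\qquad H=\omega\Big(\mathcal N-\frac{kn}{k+1}\Big).
$$

### *4.1 Spherical L5- and L7-branes*

The oscillator algebra gives

$$
\sum_{i=1}^{2k}X_i^2=\sum_a\{Z_a,Z_a^\dagger\}=\alpha^2\big[\mathcal N(n-\mathcal N+1)+(n-\mathcal N)(\mathcal N+k)\big].
$$

The right side is quadratic in $X_9$. Completing the square, we find the matrix identity

$$
\sum_{i=1}^{2k}X_i^2+\eta^2(X_9-h_0)^2=\rho^2\,\mathbf 1 , \tag{4.1}
$$

where, with $b=(2n+1-k)/4$,

$$
\eta^2=\frac{2\alpha^2}{\omega^2},\qquad h_0=\omega\Big(b-\frac{kn}{k+1}\Big),\qquad \rho^2=\alpha^2(2b^2+kn).
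$$

The brane lies on an ellipsoid in $\mathbf R^{2k+1}$, and this is a round sphere when $c=(k+1)\omega/2$. In the background (2.10) it is a round $S^6$ of radius $\frac\omega2\sqrt{n^2+4n+1}$.

In the commutative limit a unit vector $(\zeta_0,\dots,\zeta_k)$ is sent to the point with coordinates proportional to $\bar\zeta_a\zeta_0$ and height determined by $|\zeta_0|^2$. This map collapses the hyperplane $\zeta_0=0$ of $\mathbf{CP}^k$ to a pole and is one-to-one elsewhere. We therefore expect a single brane, and we now confirm this at finite $n$.

### *4.2 The D-brane charge*

A probe D0-brane at $x\in\mathbf R^{2k+1}$ detects the configuration through the operator

$$
\mathcal D_x=\sum_{I=1,\dots,2k,\,9}\gamma_I\,(X_I-x_I).
$$

It acts on $\mathbf C^N$ tensored with the Fock space of $e^1,\dots,e^k$. Where $\mathcal D_x$ is invertible, let $\mathrm{ind}(x)$ be half its signature. This integer is locally constant, and its jump counts the branes crossed by the probe. It was introduced for membranes in [18]; see [19, 20] for higher dimensions. We take it as the definition of the D$(2k)$-brane charge enclosing $x$.

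First let $x$ lie on the axis, at $x_9=h$. By (3.3),

$$
\mathcal D_x=\sqrt2\,\alpha\,(a_0\delta+a_0^\dagger\delta^\dagger)+(-1)^p(H-h),\qquad \delta=\sum_{a=1}^ka_a^\dagger e^a .
$$

On the unrestricted Fock space of $a_1,\dots,a_k$ and $e^1,\dots,e^k$ we have

$$
\delta^2=0,\qquad \{\delta,\delta^\dagger\}=\mathcal N+k-p .
$$

Apart from the single state with $(\mathcal N,p)=(0,k)$, this space splits into orthogonal pairs $v,\delta v$. Here $\delta^\dagger v=0$, and $v$ has definite $\mathcal N$ and $p\le k-1$.

The space $\mathbf C^N$ is the truncation to $\mathcal N\le n$, on which $a_0$ supplies a factor $\sqrt{n-\mathcal N}$. A pair with $\mathcal N\le n-1$ survives the truncation. On it $\mathcal D_x$ is

$$
\begin{pmatrix}(-1)^py&\sigma\\ \sigma&-(-1)^p(y+\omega)\end{pmatrix},\qquad \sigma^2=2\alpha^2(n-\mathcal N)(\mathcal N+k-p)\ge2\alpha^2n ,
$$

where $y$ is the value of $H-h$ on $v$. The determinant is at most $\omega^2/4-2\alpha^2n$. It is negative if $4\eta^2n>1$, which we now assume; for a round sphere this holds for all $n\ge1$. The surviving pairs thus contribute nothing to the signature.

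The other states are eigenvectors of $\mathcal D_x$. The state $(0,k)$ has eigenvalue $(-1)^k(H_{\min}-h)$. The states $v$ with $\mathcal N=n$ have eigenvalues $(-1)^p(H_{\max}-h)$. The trace of $(-1)^p$ vanishes on the whole space and on each pair, so its trace on these last states is $-(-1)^k$. Hence

$$
\mathrm{ind}(x)=\begin{cases}(-1)^{k+1},&H_{\min}<h<H_{\max},\\ 0,&h<H_{\min}\ \text{or}\ h>H_{\max}.\end{cases} \tag{4.2}
$$

For a general point $x$ we use

$$
\mathcal D_x^2=\sum_I(X_I-x_I)^2+\tfrac12\gamma_{IJ}[X_I,X_J].
$$

The commutators are linear in the $su(k+1)$ generators, so the second term has norm $O(n)$. Put $r(x)^2=\sum_ix_i^2+\eta^2(x_9-h_0)^2$. By (4.1) and the triangle inequality, the first term is at least $\min(1,\eta^{-2})\,(\rho-r(x))^2$. Thus $\mathcal D_x$ is invertible when $|r(x)-\rho|>C\sqrt n$, with $C$ independent of $n$.

Since $\rho$ grows linearly in $n$, the excluded shell has relative thickness $O(n^{-1/2})$. The regions inside and outside it are connected and meet the axis. By (4.2), the index is $(-1)^{k+1}$ throughout the first and zero throughout the second.

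So $k=3$ is a single spherical D6-brane. Likewise $k=2$ is a single spherical D4-brane. The possibility of such an object was raised in [3, 19], where the fuzzy four-sphere appears as a stack of branes.

For the configuration of [5] one has $X_9=0$, so $\mathcal D_x=\mathcal D'-x_9\gamma_9$ with $\{\mathcal D',\gamma_9\}=0$. The nonzero modes of $\mathcal D'$ give pairs of opposite eigenvalues, and $\gamma_9$ is traceless on the kernel of $\mathcal D'$. The index is therefore zero wherever it is defined.

## 5 Fluctuations of the L7-brane

We now take $k=3$ and $\omega_1=\omega_2=\omega_3=\omega>0$. Then $\alpha^2=c\omega/4$ and $\omega_4=-3\omega-c/2$.

### *5.1 Matrix-valued forms*

We regard a matrix-valued spinor of Fock degree $p$ as a $p$-form and define

$$
d=\sum_{a=1}^3L_ae^a,\qquad \Box=dd^\dagger+d^\dagger d,\qquad q=\mathrm{ad}\,H-\sum_{A=1}^4\omega_A\nu_A .
$$

By (2.7), $d^2=0$ and $[q,d]=0$. The space of forms splits into harmonic forms and orthogonal pairs $u,du$. In each pair $d^\dagger u=0$, $\Box u=\lambda u$ with $\lambda>0$, and $q$ has a definite value.

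Multiplication by $e^4$ preserves $\lambda$ and raises $q$ by $3\omega+c/2$. It is therefore enough to treat forms without $e^4$. On these, $q=\omega s$ with $s=\mathrm{ad}\,\mathcal N-p$.

The operator $\Box$ is a case of Kostant's Laplacian [21], and we derive the formula we need. Let $E_{ab}$, $E_{a0}$, $E_{0a}$ denote the adjoint actions of $a_a^\dagger a_b$, $a_a^\dagger a_0$, $a_0^\dagger a_a$, and put $\tau=\mathrm{ad}\,\mathcal N$. The $U(3)$ generators that commute with $d$ are $\mathcal E_{ab}=E_{ab}-e^b\iota^a$. With $C_2$ the quadratic Casimir of $U(4)$, one has

$$
\begin{aligned}
\Box/\alpha^2&=E_{0a}E_{a0}+e^a\iota^bE_{ab}+p\tau,\\
C_2&=E_{ab}E_{ba}+\tau^2+4\tau+2E_{0a}E_{a0},\\
\mathcal E_{ab}\mathcal E_{ba}&=E_{ab}E_{ba}-2e^a\iota^bE_{ab}+p(4-p).
\end{aligned}
$$

Combining these gives $2\Box/\alpha^2=C_2-\mathcal E_{ab}\mathcal E_{ba}-s(s+4)$.

The $N\times N$ matrices decompose into $U(4)$ representations of highest weight $(l,0,0,-l)$, with $l=0,\dots,n$ and $C_2=2l(l+3)$. On a $U(3)$ component of highest weight $(w_1,w_2,w_3)$ we have $s=w_1+w_2+w_3$, and so

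$$
\lambda=\frac{\alpha^2}2\big[2l(l+3)-w_1(w_1+2)-w_2^2-w_3(w_3-2)-s(s+4)\big]. \tag{5.1}
$$

At level $l$, the 0-forms have weights $(i,0,-j)$ with $0\le i,j\le l$, each occurring once. The 1-forms follow by tensoring with $(0,0,-1)$, which lowers one entry by one in every way that keeps the entries non-increasing. The exact 1-forms repeat the 0-forms with $\lambda\neq0$. Removing them leaves the 1-forms with $d^\dagger u=0$. With

$$
f(i,j)=l(l+3)-i^2+ij-j^2-3i+j,
$$

the result is as follows.

| $p$ | weight | range | $\lambda/\alpha^2$ | $s$ |
|---|---|---|---|---|
| 0 | $(i,0,-j)$ | $0\le i,j\le l$ | $f(i,j)$ | $i-j$ |
| 1 | $(i,0,-j)$ | $0\le i\le l-1$, $1\le j\le l$ | $f(i,j)$ | $i-j$ |
| 1 | $(i,0,-l-1)$ | $0\le i\le l$ | $(l-i)(i+2)$ | $i-l-1$ |
| 1 | $(i,-1,-j)$ | $0\le i\le l$, $1\le j\le l$ | $f(i,j)+i-j+1$ | $i-j-1$ |

The remaining 1-forms with $d^\dagger u=0$ are $e^4$ times the first row.

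Every $\lambda$ is an integer multiple of $\alpha^2$, so

$$
\lambda\ne0\quad\Longrightarrow\quad\lambda\ge\alpha^2=c\omega/4 . \tag{5.2}
$$

To find the zeros, note that the functions in the table are concave in $(i,j)$. At $(i,j)=(0,0),(l,0),(0,l),(l,l)$, the function $f$ takes the values $l(l+3),\,0,\,4l,\,l$. In the last row the corner values are $l(l+3),\,2l,\,3l+1,\,l+1$. The only harmonic forms in the table are therefore:

- the 0-forms of weight $(l,0,0)$, with $q=l\omega$ and dimension $A_l=\frac12(l+1)(l+2)$;
- the 1-forms of weight $(l,0,-l-1)$, with $q=-\omega$ and dimension $B_l=(2l+3)A_l$.

### *5.2 Bosonic modes and the gap*

Put $h=\delta H$ and $z=\sum_A\delta Z_A\,e^A$. The kinetic term is $\frac12\|\dot h\|^2+\|\dot z\|^2$, and (2.6) gives the quadratic potential

$$
V_2=\|qz-dh\|^2+\tfrac12\|d^\dagger z+(d^\dagger z)^\dagger+ch\|^2+2\|dz\|^2 .
$$

The linearized Gauss law removes the directions along the gauge orbit.

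The modes with $d^\dagger z=0$ decouple from the rest. Each such complex mode gives two real oscillators of frequency

$$
\Omega_1=\sqrt{q^2+2\lambda}. \tag{5.3}
$$

The exact part of $z$ mixes with $h$. Let $\phi$ run over an orthonormal basis of 0-forms with definite $q$ and $\lambda$. By (2.5) and (2.7), $\sum_aL_aL_a^\dagger$ has on $\phi$ the eigenvalue

$$
\lambda'=\lambda+cq=\alpha^2f(j,i).
$$

We complexify the fluctuations, so that $\delta Z$ and $\delta Z^\dagger$ are independent, and write

$$
\delta H=\xi_0\,\phi,\qquad \delta Z_a=\xi_1\frac{L_a\phi}{\sqrt\lambda},\qquad \delta Z_a^\dagger=\xi_2\frac{L_a^\dagger\phi}{\sqrt{\lambda'}} .
$$

The coordinates $\xi$ are orthonormal, and different $\phi$ do not mix. The hermitian extension of $2V_2$ is

$$
|c\xi_0+\sqrt\lambda\,\xi_1-\sqrt{\lambda'}\,\xi_2|^2+|\sqrt\lambda\,\xi_0-q\xi_1|^2+|q\xi_2-\sqrt{\lambda'}\,\xi_0|^2=|R\xi|^2,
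$$

where

$$
R=\begin{pmatrix}c&\sqrt\lambda&-\sqrt{\lambda'}\\ \sqrt\lambda&-q&0\\ -\sqrt{\lambda'}&0&q\end{pmatrix}.
$$

Since $R$ is symmetric, the frequencies are the absolute values of its eigenvalues. Its characteristic polynomial is $r(r^2-cr-\Delta)$, with $\Delta=q^2+\lambda+\lambda'$. The null vector $(q,\sqrt\lambda,\sqrt{\lambda'})$ is the gauge transformation generated by $\phi$. The physical frequencies are

$$
\Omega_0\pm\frac c2,\qquad \Omega_0=\sqrt{\Delta+\frac{c^2}4}=\sqrt{\Big(q+\frac c2\Big)^2+2\lambda}. \tag{5.4}
$$

If $\lambda$ or $\lambda'$ vanishes, the corresponding coordinate is absent and only $\Omega_0+c/2=|q|+c$ remains. This happens for $2N-1$ of the $\phi$.

As a check, (5.4) gives $2N^2-2N+1$ oscillators and (5.3) gives $2(3N^2+N)$. The total is $8N^2+1$, which is $9N^2$ minus the dimension of the gauge orbit.

We can now find the gap. Define

$$
g=\sqrt{\frac{c^2}4+\frac{c\omega}2}-\frac c2 . \tag{5.5}
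$$

From $g(g+c)=c\omega/2$ we have $g<\omega/2$ and $g^2<c\omega/2$. There are three cases.

- In (5.3) with $\lambda\ne0$, the bound (5.2) gives $\Omega_1^2\ge c\omega/2>g^2$.
- In (5.3) with $\lambda=0$, the frequency is $\omega$ or $(l+3)\omega+c/2$, which exceeds $g$.
- In (5.4) with $l\ge1$, either $\lambda,\lambda'\ge\alpha^2$, or one of them vanishes and the other is $4l\alpha^2$. So $\Delta\ge c\omega/2$ and the frequency is at least $g$. Equality holds for $l=i=j=1$.

The only mode not covered is the centre-of-mass motion along $x^9$, of frequency $c$. The lowest frequency of the internal motion is thus exactly $g$, for every $n\ge1$. For the round brane $g=(\sqrt2-1)\omega$.

The L7-brane is consequently an isolated, nondegenerate minimum of $V$ modulo gauge transformations. The energy is conserved and the gauge orbit is compact, so the brane is also stable under the full nonlinear classical dynamics.

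### *5.3 Fermionic modes*

The linearized fermion equation is $i\dot\theta=M\theta$, with $M=\gamma_I\,\mathrm{ad}X_I-\frac i4W$. By (3.3) and (2.4),

$$
M=\sqrt2\,(d+d^\dagger)+(-1)^p\Big(q+\frac{3c}4-\frac{cp}2\Big). \tag{5.6}
$$

The Majorana conjugation takes the adjoint of each matrix and exchanges $e^A$ with $\iota^A$. It sends $M$ to $-M$, $d$ to $-d^\dagger$, and $p$ to $4-p$. The oscillator frequencies are the positive eigenvalues of $M$. From here on we assume $c<4\omega$, which includes the round brane.

On a pair $u,du$ with $u$ of degree $p$, the eigenvalues of (5.6) are

$$
(-1)^p\bigg[\frac c4\pm\sqrt{\Big(q+\frac{c(1-p)}2\Big)^2+2\lambda}\,\bigg].
$$

By (5.2) the square root exceeds $c/4$, so the two eigenvalues have opposite signs. The pairs with $p=3,2$ are conjugate to those with $p=0,1$. Each pair with $p=0$ or $1$, together with its conjugate, therefore gives two oscillators of frequencies

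$$
\Omega_p\pm\frac c4 . \tag{5.7}
$$

Harmonic forms are eigenvectors of $M$, and those containing $e^4$ are conjugate to those without it. Conjugating and then removing $e^4$ maps $(p,s)$ to $(3-p,-3-s)$. This determines the harmonic forms of degrees 2 and 3 from those found in section 5.1. For each $l$ the list is:

| $p$ | multiplicity | $q$ | eigenvalue of $M$ |
|---|---|---|---|
| 0 | $A_l$ | $l\omega$ | $l\omega+3c/4$ |
| 1 | $B_l$ | $-\omega$ | $\omega-c/4$ |
| 2 | $B_l$ | $-2\omega$ | $-2\omega-c/4$ |
| 3 | $A_l$ | $-(l+3)\omega$ | $(l+3)\omega+3c/4$ |

Each of these gives one oscillator, whose frequency is the absolute value of the eigenvalue. There are no fermionic zero modes.

### *5.4 The one-loop energy*

The one-loop energy $E$ is half the difference between the sums of bosonic and fermionic frequencies. For $\lambda\neq0$, the modes (5.3) cancel against (5.7) with $p=1$. For $\lambda\lambda'\ne0$, the modes (5.4) cancel against (5.7) with $p=0$. At level $l$, the remaining contributions to $2E$ are these.

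- The 0-forms of weight $(l,0,0)$ give $(l\omega+c)A_l$ from the bosons.
- For $l\ge1$, the 0-forms of weight $(0,0,-l)$ give $[(l\omega+c)-(2l\omega+c)]A_l=-l\omega A_l$.
- The harmonic bosonic 1-forms give $2\omega B_l+[2(l+3)\omega+c]A_l$.
- The harmonic fermions give $-[(2l+3)\omega+3c/2]A_l-3\omega B_l$.

We add these and use $\sum_lA_l=N$ and $\sum_llA_l=3nN/4$:

$$
E=\frac12\sum_{l=0}^n\Big[\Big(3\omega+\frac c2\Big)A_l-\omega B_l\Big]=\frac N4\,(c-3n\omega). \tag{5.8}
$$

This shift is accounted for by angular momentum. A rotation in the plane of $Z_A$, combined with a gauge transformation, leaves the brane invariant. It acts on the fermions by

$$
j_A=\mathrm{ad}\,n_A-\nu_A+\tfrac12\qquad(n_4\equiv0),
$$

which commutes with $M$ and changes sign under conjugation. The bosonic ground state is neutral, so the Fock vacuum has

$$
J_A=-\tfrac14\mathrm{Tr}\,(j_A\,\mathrm{sgn}\,M).
$$

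The pairs $u,du$ drop out of this trace. For the harmonic forms we use $\sum_A\omega_Aj_A=q-c/4$ and the signs $(+,+,-,+)$ from the last table. This gives

$$
\sum_A\omega_AJ_A=-\frac12\sum_{l=0}^n\Big[\omega B_l-\Big(3\omega+\frac c2\Big)A_l\Big]=E . \tag{5.9}
$$

The same trace gives $J_4=-N/2$, and then $U(3)$ symmetry gives $J_1=J_2=J_3=-N(n+2)/4$. The light-cone energy in the co-rotating frame, $E-\sum_A\omega_AJ_A$, thus vanishes at one loop for every $n$, as it should for a BPS state.

## 6 Absence of supersymmetric L9-branes

We saw that the ansatz (2.8) fails for $k=4$. The obstruction does not depend on this ansatz or on the form (2.3) of the flux.

Let $\Phi$ be any constant three-form. Suppose that a static configuration preserves a time-dependent supersymmetry, so that $B\,e^{Wt/12}\epsilon_0=0$ for all $t$ and $W\epsilon_0\ne0$. We shall show that two independent real linear combinations of the $X_I$ vanish.

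Each eigencomponent of $\epsilon_0$ under $W$ is separately annihilated by $B$. Hence there is a complex spinor $\epsilon\neq0$ with

$$
B\epsilon=0,\qquad W\epsilon=3ic\,\epsilon,\qquad c\in\mathbf R\setminus\{0\}.
$$

Since $W$ is antisymmetric, $\epsilon^T\epsilon=0$. Put $v_I=\epsilon^T\gamma_I\epsilon$. The $Spin(9)$ Fierz identity $v_Iv_I=(\epsilon^T\epsilon)^2$ shows that $v$ is null.

### *6.1 The case $v\ne0$*

We have $\epsilon^T\gamma_{IJ}\epsilon=0$ and $\epsilon^TW=-3ic\,\epsilon^T$. Contracting (3.1) with $\epsilon$ on both sides gives

$$
0=\epsilon^TB\epsilon=\frac{ic}2\,v_IX_I .
$$

The real and imaginary parts of a nonzero null vector are linearly independent. The $X_I$ are hermitian, so both of the corresponding combinations vanish.

### *6.2 The case $v=0$*

The conditions $\epsilon^T\epsilon=\epsilon^T\gamma_I\epsilon=0$ say that $\epsilon$ is a pure spinor, that is, it is annihilated by a four-dimensional isotropic subspace of $\mathbf C^9$ [22]. After an orthogonal change of axes we may take $\epsilon=|0\rangle$. Equation (3.4) still holds, and the linear term of $B$ gives

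$$
-\tfrac1{12}X_I(\gamma_IW+3W\gamma_I)|0\rangle=-icH|0\rangle-\tfrac{\sqrt2}4Z_A(ic+W)e^A|0\rangle .
$$

The last term is orthogonal to $|0\rangle$, because $W$ is antihermitian and $|0\rangle$ is one of its eigenvectors. Write $|A\rangle=e^A|0\rangle$. The components of $B|0\rangle=0$ in degrees 0, 1 and 2 are

$$
G=cH,\qquad [H,Z_B]=\sum_A\omega_{BA}Z_A,\qquad [Z_A,Z_B]\in\mathrm{span}(Z_1,\dots,Z_4), \tag{6.1}
$$

with $\omega_{BA}=\frac14\langle B|(c-iW)|A\rangle$.

Only the terms $\gamma_{2A-1}\gamma_{2A}\gamma_9$ of $W$ have diagonal elements in the Fock basis. These elements are therefore given by (3.3), with $m_A=\Phi_{2A-1,2A,9}$. It follows that $\sum_Am_A=3c$ and $\omega_{AA}=\frac12(m_A-c)$, so

$$
\sum_A\omega_{AA}=-\frac c2 . \tag{6.2}
$$

Suppose that $Z_1,\dots,Z_4$ are linearly independent, and let $P$ be the orthogonal projection onto their span in the space of matrices. By (6.1) this span is invariant under $\mathrm{ad}\,H$ and under each $L_A$. In particular, in the Hilbert–Schmidt norm,

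$$
\|L_AP\|=\|PL_AP\|=\|PL_A^\dagger P\|\le\|L_A^\dagger P\| .
$$

This is the usual estimate behind slope stability; see for example [23]. Using (6.2), $G=cH$ and (2.5), we get

$$
-\frac{c^2}2=c\,\mathrm{tr}(P\,\mathrm{ad}\,H)=\mathrm{tr}(P\,\mathrm{ad}\,G)=\sum_A\big(\|L_A^\dagger P\|^2-\|L_AP\|^2\big)\ge0,
$$

which is a contradiction. So some nontrivial complex combination of the $Z_A$ vanishes. This is again a relation $v'_IX_I=0$ with $v'$ nonzero and null, and the claim follows as in section 6.1.

### *6.3 Consequences*

In both cases the configuration lies in a seven-dimensional plane. For any probe position $x\in\mathbf R^9$ there is then a unit vector $u$ orthogonal both to this plane and to $x$. The matrix $u_I\gamma_I$ anticommutes with the nine-dimensional operator $\mathcal D_x$, whose signature therefore vanishes. The configuration has no D8-brane charge, and the L7-brane has the largest possible dimension.

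Within the family (2.3), the time-independent case $c=0$ is also easy to settle. There (2.7) gives $G=0$, and the identity below (2.5) gives $[Z_A,Z_B^\dagger]=0$. Hence $\omega_A\|Z_A\|^2=\mathrm{Tr}\,H[Z_A,Z_A^\dagger]=0$, so $[H,Z_A]=0$. All the matrices commute, and there is no extended brane.

## 7 Conclusions

The L7-brane of fuzzy $\mathbf{CP}^3$ geometry needs neither higher-order potentials nor a tuning of couplings. It is a supersymmetric zero-energy vacuum of the nine-matrix model on a plane wave of eleven-dimensional supergravity, given by (2.8) and (2.9). In the $U(3)$-symmetric waves it is a singly charged D6-brane on the ellipsoid (4.1). Its normal modes are given in section 5, and its gap (5.5) is the same for all $n$. Fuzzy $\mathbf{CP}^2$ gives a spherical L5-brane in the same way. The relation $\sum_A\omega_A=-c/2$ allows three complex directions to expand and forbids the fourth.

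Like the construction of [5], ours requires a deformation and does not give a finite-energy L7-brane in flat space. The brane is classically degenerate with other vacua, such as $X_I=0$, and we have not studied tunnelling or corrections beyond one loop. The exclusion of L9-branes leaves open rotating configurations, and time-independent supersymmetries outside the family (2.3). We have not addressed the compactification scenarios conjectured in [5].
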